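\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\def\OO{\mathcal{O}}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\om{\omega}
\def\dd{\,\textup{d}}
\def\un{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Small values of Gauss sums and Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_N(x)=\sum_{n=1}^N e^{2i\pi n^2x}$. Chen and Shparlinski asked for the Hausdorff
dimension of the set of real numbers $x$ such that $\liminf_N|S_N(x)|=0$, and showed that it
is at least $4/5$. We prove that it is equal to $1$, and that the same holds for the smaller
set of those $x$ for which the sums $S_N(x)$ are dense in the plane. We also prove that
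$\liminf_N|S_N(x)|(\log N)^{\kappa}/\sqrt N=0$ for almost every $x$ and every $\kappa$.

The main step is a rigidity property of certain infinite invariant measures. It implies that,
when $x$ is badly approximable, a unit disc contains $\OO(N^\ep)$ of the first $N$ sums.
\end{abstract}

\maketitle

\section{Introduction}

We set $e(x)=e^{2i\pi x}$ and consider the Gauss sums
$$
S_N(x,\beta)=\sum_{n=1}^N e(n^2x+n\beta),\qquad S_N(x)=S_N(x,0).
$$
Hardy and Littlewood~\cite{HL} estimated them by iterating an approximate functional equation
along a continued fraction. Their large values are now well understood: the maximal order of
$S_N(x)$ for almost every $x$ was found by Fiedler, Jurkat and K\"orner~\cite{FJK}. For limit
theorems, see Cellarosi and Marklof~\cite{CM} and the references given there.

Much less is known about small values. Forrest~\cite{Fo1,Fo2} and Fayad~\cite{Fa} proved that,
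for certain well approximable $x$, the sequence $(S_N(x,\beta))_N$ is dense in $\C$ for
generic $\beta$, in the sense of category or of measure. These results say nothing about a
prescribed $\beta$. For $\beta=0$, the sets of interest are
$$
\mathcal D=\big\{x\in\R: \{S_N(x):N\ge1\}\text{ is dense in }\C\big\}
\ \subset\
\mathcal Z=\big\{x\in\R:\liminf_{N\to\infty}|S_N(x)|=0\big\}.
$$
Chen and Shparlinski~\cite{CS} showed that $\mathcal Z$ is residual, asked for its Hausdorff
dimension and its Lebesgue measure, and obtained $\dim_H\mathcal Z\ge4/5$. We know of no later
improvement. Their argument uses that $S_q(p/q)=0$ when $p/q$ is irreducible and
$q\equiv2\bmod4$, so that $S_q(x)$ is small when $|x-p/q|=o(q^{-5/2})$. By the
Jarn\'\i k--Besicovitch theorem, it cannot give more than $4/5$.

\subsection{The main results}

We answer the question on the dimension.

\begin{theo}\label{theo:1}
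For every interval $I$ of positive length, $\dim_H(\mathcal D\cap I)=1$. In particular,
$\dim_H\mathcal Z=1$.
\end{theo}

We do not determine the Lebesgue measure of $\mathcal Z$. For almost every $x$, we obtain the
following weaker statement.

\begin{theo}\label{theo:2}
For almost every $x\in\R$ and every $\kappa>0$,
$$
\liminf_{N\to\infty}\frac{(\log N)^\kappa}{\sqrt N}\,|S_N(x)|=0 .
$$
\end{theo}

For comparison, the vanishing of complete sums gives $|S_q(x)|\ll q^{5/2}|x-p/q|$, and by
Khintchine's theorem this cannot yield Theorem~\ref{theo:2} for any $\kappa>1$.

\subsection{Two results on badly approximable numbers}

For $c\in(0,1)$ and $L\ge1$, let
$$
\B(c,L)=\Big\{\al\in\R:\ \|2k\al\|\ge\frac{c}{k+L}\ \text{ for every integer }k\ge1\Big\},
$$
where $\|\cdot\|$ is the distance to $\Z$. A number is badly approximable if and only if it lies
in some $\B(c,1)$. The parameter $L$ allows an arbitrary beginning of the continued fraction.
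Both theorems above follow from the next one.

\begin{theo}\label{theo:3}
Let $c\in(0,1)$ and $\ep>0$.

$(i)$ There exist $C$ and $K_0$ with the following property. If $L\ge1$, $\al\in\B(c,L)$,
$K\ge K_0$ and $N=KL$, then the set of $x$ such that
$$
|x-\al|\le N^{-2}\quad\text{and}\quad\min_{N\le n\le CN}|S_n(x)|<C\sqrt L
$$
has measure at least $N^{-2}K^{-\ep}$.

$(ii)$ For any $z\in\C$ and $\eta>0$, there exists $N_0$ with the following property. If
$\al\in\B(c,1)$ and $N\ge N_0$, then the set of $x$ such that $|x-\al|\le N^{-2}$ and
$\inf_n|S_n(x)-z|<\eta$ has measure at least $N^{-2-\ep}$.
\end{theo}

Its proof relies on a uniform bound for the number of visits to a disc.

\begin{theo}\label{theo:4}
For any $c\in(0,1)$ and $\ep>0$, there exists $C$ such that
$$
\#\{1\le n\le N:\ |S_n(\al,\beta)-z|\le1\}\le CN^\ep
$$
for all $\al\in\B(c,1)$, $\beta\in\R$, $z\in\C$ and $N\ge1$.
\end{theo}

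\subsection{Further remarks}

When $x$ moves in an interval of length $N^{-2}$, a sum $S_n(x)$ with $n\asymp N$ describes a
smooth arc of length $\OO(\sqrt N)$. We show that $N^{1/2-\ep}$ of these arcs pass near the
target $z$, and that they do so for essentially different values of $x$. The difficulty is that
$z$ is prescribed, so that no averaging over targets is possible. We count the arcs passing
within distance $r$ of $z$, and prove that this number is roughly halved when $r$ is halved.
Indeed, a failure would produce in the limit an invariant measure which is not uniform in the
direction normal to the arcs, and Proposition~\ref{prop:rig} excludes this. Since we argue by
compactness, our constants are not explicit.

Proposition~\ref{prop:rig} is proved by following two nearby orbits until they separate, an idea
due to Ratner~\cite{Ra}. For infinite invariant measures, additional invariance has been obtained
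in other settings by Aaronson, Nakada, Sarig and Solomyak~\cite{ANSS}, Sarig~\cite{Sa}, Mohammadi
and Oh~\cite{MO}, and Landesberg and Lindenstrauss~\cite{LL}; the use of the ratio ergodic theorem
for this purpose comes from that line of work. Magnifying an extremal configuration is a device
of Furstenberg~\cite{Fu}. In our case, the displacement between two orbits is a rough function,
which might be constant on the return times. We deal with this by an induction on the iterated
primitives of the sums.

\medskip

Section~\ref{sec:basic} introduces the rescaled sums and the flows attached to them.
Section~\ref{sec:rig} contains the rigidity property. Theorems~\ref{theo:4} and~\ref{theo:3} are
proved in Sections~\ref{sec:4} and~\ref{sec:3}, and Theorems~\ref{theo:1} and~\ref{theo:2} in
Section~\ref{sec:12}.

\section{Basic properties of rescaled Gauss sums}\label{sec:basic}

Until the end of Section~\ref{sec:3}, the number $c$ is fixed and all constants may depend on it.
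We use the estimate of Hardy and Littlewood~\cite{HL} in the form recalled by Rivoal and
Seuret~\cite[Section~3]{RS}.

\begin{prop}\label{prop:HL}
If $Q$ is the denominator of a convergent of the irrational number $2\al$, then
$|S_N(\al,\beta)|\ll N/\sqrt Q+\sqrt Q$ for all $N$ and $\beta$, with an absolute constant.
\end{prop}

Let $\al\in\B(c,L)$ and $N\ge2L/c$. The largest such denominator $Q\le N$ satisfies
$\|2Q\al\|<1/N$, whence
\begin{equation}\label{eq:conv}
cN/2\le Q\le N .
\end{equation}
Therefore, for all integers $n\le n'$ and all $\beta$,
\begin{equation}\label{eq:HL}
\Big|\sum_{n<k\le n'}e(\al k^2+\beta k)\Big|\ll(L+n'-n)^{1/2}.
\end{equation}

\subsection{A compact set of distributions}

A \emph{comb} is a measure on $\R$ of the form
$$
\frac{\lambda}{\sqrt L}\sum_{n\in\Z}e(\al n^2+\beta n)\,\delta_{(n-t_0)/L},
$$
where $L\ge1$, $\al\in\B(c,L)$, $\beta,t_0\in\R$, $\lambda\in\C$ and $\frac12\le|\lambda|\le2$.
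Let $\U$ be the closure of the set of combs in the space of distributions. It is invariant under
translations and under multiplication by $e(\gamma+bt)$, for real $\gamma$ and $b$. Moreover, if
$X'\in\U$ and $T\ge1$, then the derivative of $T^{-1/2}X(Tt)$ belongs to $\U$.

We fix a smooth even function $\phi\ge0$ of integral $1$, supported in $[-\frac14,\frac14]$.

\begin{lem}\label{lem:U}
The set $\U$ is compact and metrizable. There is a constant $B$ such that every $u\in\U$ has the
following properties.

$(i)$ Each primitive of $u$ is represented by a function $X$ such that
$|X(t)-X(t')|\le B(1+|t-t'|)^{1/2}$ for all $t,t'$. We only use such representatives.

$(ii)$ On each interval of length $T\ge B$, the oscillation of $X$ is at least $\sqrt T/B$.

$(iii)$ The pairs $(\sigma,b)\in\R^2$ such that $u(t+\sigma)=e(\gamma+bt)u(t)$ for some real
$\gamma$ form a lattice $\Lambda(u)$. It has a fundamental domain in $[-B,B]^2$, and its non-zero
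elements satisfy $(1+|\sigma|)|b|\ge c$.
\end{lem}

\begin{proof}
For combs, $(i)$ is~\eqref{eq:HL}. The first assertion and $(i)$ then follow from the weak-$*$
compactness of bounded sets in $L^\infty(-n,n)$. When a sequence converges in $\U$, the functions
$X*\phi$ converge locally uniformly up to additive constants. Since $X*\phi-X=\OO(1)$, it is
enough to prove $(ii)$ for combs.

Let $N\ge L$ be an integer. By Parseval's identity and Bernstein's inequality, we have
$|S_N(\al,\cdot)|\ge\sqrt N/2$ on some interval of length $1/(7N)$. By~\eqref{eq:conv}, $2\al$ has
a convergent with denominator $Q\in[30N,60N/c]$, and any $Q$ consecutive terms of
$(\beta+2k\al)_k$ meet this interval modulo $1$. Hence any $61N/c$ consecutive terms of
$(e(\al n^2+\beta n))_n$ contain a block whose sum has modulus at least $\sqrt N/2$. This
gives~$(ii)$.

For a comb, $\Lambda(u)$ contains the lattice $\{(k/L,L(2k\al+l)):k,l\in\Z\}$, which has covolume
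$1$ and satisfies the required inequality. By Mahler's criterion, the lattices with these two
properties form a compact family. Thus $\Lambda(u)$ contains such a lattice $\Lambda$ for every
$u\in\U$. If $(\sigma,b)$ and $(\sigma',b')$ belong to $\Lambda(u)$, we compute
$u(t+\sigma+\sigma')$ in two ways and find $b\sigma'-b'\sigma\in\Z$, because $u\ne0$. A lattice of
covolume $1$ is its own dual for this pairing, so that $\Lambda(u)=\Lambda$.
\end{proof}

\subsection{Chains and their flows}

A \emph{chain} is a sequence of functions $(Z_j)_{j\ge0}$ such that $u=Z_0'\in\U$ and
$Z_{j+1}'=Z_j$. Its \emph{components} are $\re Z_0,\im Z_0,\re Z_1,\im Z_1,\dots$, in this order.
For $d\ge1$, its \emph{state} in $\Omega_d=\U\times\R^d$ consists of $u$ and of the first $d$ of
the numbers
$$
\re z_0,\ \im z_0,\ \re z_1,\ \im z_1,\dots,\qquad\text{where } z_j=\int Z_j\phi .
$$
We call these $d$ numbers the \emph{coordinates}, and say that those coming from $z_j$ have
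\emph{order} $j$. Every point of $\Omega_d$ is the state of a chain, and it determines the first
$d$ components of this chain.

Replacing $Z_j$ by $Z_j(t+\cdot)$ defines a continuous flow $\om\mapsto\om_t$ on $\Omega_d$.
Replacing $Z_j$ by $L^{-j-1/2}Z_j(L\,\cdot)$, where $L\ge1$, defines a map $D_L$ such that
$D_L(\om_{Lt})=(D_L\om)_t$. For $T\ge1$, let $A_T$ be the compact set of states whose coordinates
of order $j$ are at most $T^{j+1/2}$ in absolute value, for every $j$. Integrating
Lemma~\ref{lem:U}$(i)$, we find $C_0=C_0(d)$ such that
\begin{equation}\label{eq:win}
(A_T)_t\subset A_{C_0T}\ \ (|t|\le T),\qquad D_L(A_{LT})\subset A_{C_0T},\qquad
D_L^{-1}(A_T)\subset A_{C_0LT}.
\end{equation}

Let $h_d$ be the infimum of the numbers $h\ge0$ such that, for each fixed $T$,
$$
\sup_{\om\in\Omega_d}\big|\{t\in[0,K]:\om_t\in A_T\}\big|=\OO(K^h)\qquad(K\to\infty).
$$
Here $|\cdot|$ is Lebesgue measure. Clearly $1\ge h_1\ge h_2\ge\cdots$. Since $Z_0([0,K])$ has
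diameter $\OO(\sqrt K)$, the pigeonhole principle gives
\begin{equation}\label{eq:h1}
\tfrac12\le h_1\le\tfrac12+h_2 .
\end{equation}
Applying $D_L$ and~\eqref{eq:win}, we see that for fixed $T$ and $\ep$, uniformly in $\om$ and
$R,L\ge1$,
\begin{equation}\label{eq:cover}
\{|t|\le RL:\om_t\in A_{LT}\}\ \text{ is covered by $\OO(R^{h_d+\ep})$ intervals of length $L$.}
\end{equation}

A \emph{limit chain} is a chain $(Y_j)$ of continuous functions such that
$(K^{j+1/2}Y_j(\cdot/K))_j$ is a chain for every $K\ge1$. This property is preserved by
multiplication by a number of modulus $1$ and by a change of the integration constants. Consider a
sequence of chains for which each $Z_j(0)$ is bounded, and a sequence $T\to\infty$. By
Lemma~\ref{lem:U} and Ascoli's argument, along a subsequence,
\begin{equation}\label{eq:lim}
T^{-j-1/2}Z_j(Ts)\longrightarrow Y_j(s)\quad\text{locally uniformly,}
\end{equation}
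where $(Y_j)$ is a limit chain with $Y_j(0)=0$.

\begin{lem}\label{lem:exp}
$(i)$ The set where the first $d$ components of a limit chain vanish has Hausdorff dimension at
most $h_d$.

$(ii)$ We have $h_d=0$ for all large $d$.

$(iii)$ Assume that $h_2=0$. Let $X'\in\U$, $K\ge1$, and let $E\subset[-CK,CK]$ be such that
$|X(t)-X(t')|\le C(1+|t-t'|/\sqrt K)$ for $t,t'\in E$. Then $E$ is covered by
$\OO_{C,\ep}(K^\ep)$ unit intervals, for every $\ep>0$.
\end{lem}

\begin{proof}
$(i)$ Dilate the chain by a factor $K$. At the points of the dilated set, its state lies in a fixed
$A_T$. By~\eqref{eq:cover}, each bounded part of the original set is covered by
$\OO(K^{h_d+\ep})$ intervals of length $1/K$.

$(ii)$ Consider the functions $Y$ on $[0,1]$ with $Y(0)=0$, $|Y(s)-Y(s')|\le B|s-s'|^{1/2}$ and
oscillation at least $1/B$. They form a compact set, and none of them is orthogonal to all
polynomials. Hence there is $J$ such that none is orthogonal to all polynomials of degree $<J$.
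Let $d=2J+2$ and fix $T$. Suppose that there are states with $\om,\om_K\in A_T$ and $K\to\infty$.
If $\deg P<J$, then $J$ integrations by parts give $\int_0^KZ_0(t)P(t/K)\dd t=\OO(1)$. A limit of
$K^{-1/2}Z_0(Ks)$ then contradicts the choice of $J$. So $K$ is bounded in terms of $T$, and
$h_d=0$.

$(iii)$ Let $I$ be an interval of length $\ell\in[1,K]$ and set $\ell'=\max(1,\ell^2/K)$. The set
$X(E\cap I)$ lies in a disc of radius $\OO(\sqrt{\ell'})$. By~\eqref{eq:cover}, $E\cap I$ is
covered by $K^{o(1)}$ intervals of length $\ell'$. We start from $\OO(K^{\ep/2})$ intervals of
length $K^{1-\ep/2}$, and reach the length $1$ after $\OO_\ep(1)$ iterations.
\end{proof}

\section{A rigidity property}\label{sec:rig}

By~\eqref{eq:h1} and Lemma~\ref{lem:exp}$(ii)$, there is a unique $d\ge1$ such that
$$
h:=h_d>0\qquad\text{and}\qquad h_{d+1}=0 .
$$
We keep this value of $d$ in this section and the next, and we fix $\ep_0>0$ such that
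\begin{equation}\label{eq:ep0}
\frac{h-3\ep_0}{(d+1)^2}>\frac{12\ep_0}{h}+\ep_0 .
\end{equation}

\begin{prop}\label{prop:rig}
Suppose that $m$ is a non-zero Radon measure on $\Omega_d$, invariant under the flow, such that
$m(A_T)=\OO(T^{1-h+\ep_0})$. Then $d=1$, and $m$ is invariant under all translations of the second
factor of $\Omega_1=\U\times\R$.
\end{prop}

\subsection{Structure of the proof}

The measure $m$ is an integral of ergodic invariant Radon measures (see~\cite{GS}). The series
$\sum_k2^{-k(1-h+2\ep_0)}m(A_{2^k})$ converges, hence it converges for almost every component. It
is thus enough to prove the conclusion when $m$ is ergodic and
\begin{equation}\label{eq:growth}
m(A_T)=\OO(T^{1-h+2\ep_0}).
\end{equation}
We choose $A=A_{T_1}$ of positive measure, and normalize $m$ by $m(A)=1$.

Set $J=\lceil d/2\rceil-1$ and $J'=\lfloor d/2\rfloor-1$. The coordinates are $\re z_j$ for
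$j\le J$ and $\im z_j$ for $j\le J'$. For $w\in\C$ (for $w\in\R$ if $d=1$), let $\tau_w$ be the
map which adds $\re w$ to $\re z_J$ and $\im w$ to $\im z_{J'}$. Let $H$ be the closed group of
those $w$ for which $\tau_w$ preserves $m$. We have $m(A_T)=o(T)$ by~\eqref{eq:growth}. Counting
disjoint translates $\tau_wA$ inside $A_T$, we deduce that
\begin{equation}\label{eq:H}
H=\{0\}\ \text{ if }d\ge4,\qquad H\cap\R=\{0\}\ \text{ if }d=3,\qquad H\ne\C\ \text{ if }d=2 .
\end{equation}
Let $\Pi$ denote the real part if $d$ is odd, and the identity of $\C$ if $d$ is even. Elements of
$H$ are supplied by the next lemma, which is proved in Section~\ref{ssec:shear}.

\begin{lem}\label{lem:shear}
There exist a limit chain $(Y_j)$, a compact set $E\subset\R$ with $\dim_HE>0$, a real affine
function $p$ and a complex polynomial $P$ with the following properties.

$(i)$ The first $d$ components of $(Y_j)$ vanish on $E$.

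$(ii)$ We have $\deg\re P\le J$ and $\deg\im P\le J'$. If $d$ is even, then $p(0)=0$. If $P$ is
constant, then $p\ne0$.

$(iii)$ The function
\begin{equation}\label{eq:Delta}
\Delta=\Pi\big(ipY_J-i(J+1)p'Y_{J+1}\big)+P
\end{equation}
maps $E$ into $H$.
\end{lem}

Removing a countable set, we may assume that $E$ is perfect. An identity between $C^1$ functions
which holds on $E$ can then be differentiated on $E$. We show that every case other than
$d=1$, $H=\R$ is impossible.

\medskip\noindent{\bf Case $d\ge4$, $d$ even.}
On $E$, we have $\Delta=0$ and $Y_J=0$, so that $P=i(J+1)p'Y_{J+1}$. By differentiation, $P'=0$ on
$E$. Hence $P$ is constant, $p'\ne0$, and $Y_{J+1}$ is constant on $E$. After a change of the
integration constants, the first $d+1$ components vanish on $E$. As $h_{d+1}=0$, this contradicts
Lemma~\ref{lem:exp}$(i)$.

\medskip\noindent{\bf Case $d\ge3$, $d$ odd.}
The polynomial $\im P=\im\Delta$ is constant, because of its degree if $d=3$ and
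by~\eqref{eq:H} otherwise. By~\eqref{eq:H} again, $\re\Delta$ is constant on $E$. Let $y=\im Y_J$,
so that $y'=0$ on $E$. Two differentiations give
$$
Jp'y+\re P'=0\quad\text{and}\quad\re P''=0\qquad\text{on }E.
$$
If $p'\ne0$, it follows that $y$ is constant on $E$. If $p'=0$, then $P$ is constant, $p$ is a
non-zero constant, and $y$ is again constant on $E$. This contradicts Lemma~\ref{lem:exp}$(i)$ as
before.

\medskip\noindent{\bf Case $d=2$.}
Here $P$ is constant, $p'\ne0$, and $\Delta=P-ip'Y_1$ on $E$. The proper closed subgroup $H$ lies
in the kernel of a non-trivial character of $\C$. Hence, for some $\zeta$ of modulus $1$, the
function $\re(\zeta Y_1)$ takes finitely many values on $E$. It is constant on a subset of positive
dimension, which contradicts Lemma~\ref{lem:exp}$(i)$ for the chain $(\zeta Y_j)$.

\medskip\noindent{\bf Case $d=1$, $H\ne\R$.}
Here $P$ is constant, $p\ne0$ and $H$ is discrete. So $p\im Y_0-p'\im Y_1$ is constant on a compact
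set $E'\subset E$ of positive dimension on which $p$ does not vanish. Since $\re Y_0=0$ on $E$, the
restriction of $Y_0$ to $E'$ is Lipschitz. Lemma~\ref{lem:exp}$(iii)$, applied to
$\sqrt KY_0(\cdot/K)$ and $KE'$, gives $\dim_HE'=0$, a contradiction.

\medskip
This proves Proposition~\ref{prop:rig}.

\subsection{Proof of Lemma~\ref{lem:shear}}\label{ssec:shear}

\

\noindent{\bf Step 1: return times.}
For $F\subset A$, we set $\mu^F_T(\om)=\int_{-T}^T\un_F(\om_t)\dd t$, and $\mu_T=\mu_T^A$. The
change of variables $(\om,t)\mapsto(\om_t,-t)$ preserves $\dd m\dd t$. For $T\ge1$, it gives
$$
m\{\mu_{T/2}>0\}=\int_A\int_{-T/2}^{T/2}\frac{\dd t}{\mu_{T/2}(\om_t)}\dd m
\ge T\int_A\frac{\dd m}{\mu_T}.
$$
By~\eqref{eq:win} and~\eqref{eq:growth}, we get $\int_A\mu_T^{-1}\dd m\ll T^{-h+2\ep_0}$. In
particular, $\mu_T\to\infty$ almost everywhere on $A$, and the flow is conservative. By Jensen's
inequality,
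\begin{equation}\label{eq:log}
\int_A\log\mu_T\dd m\ge(h-2\ep_0)\log T-\OO(1).
\end{equation}
The same change of variables gives
$$
\int_F\frac{\mu_{RT}}{\mu_T^F}\dd m
=\int_A\int_{-RT}^{RT}\frac{\un_F(\om_t)}{\mu^F_T(\om_t)}\dd t\dd m .
$$
An interval of length $T$ contributes at most $1$ to the inner integral. Using~\eqref{eq:cover},
we can therefore fix a perfect square $R$ with $R^{\ep_0}\ge3^{d+1}$ such that, for all $T\ge1$ and
$F\subset A$,
\begin{equation}\label{eq:ratio}
\int_A\frac{\mu_{RT}}{\mu_T}\dd m\le R^{h+\ep_0},\qquad
\int_F\frac{\mu_{2T}}{\mu^F_T}\dd m\le4 .
\end{equation}

\medskip\noindent{\bf Step 2: most scales are regular.} For $k\ge1$, let
\begin{align*}
F_k&=\{\om\in A:\ \mu_{R^{k-r}}\le R^{-hr/2}\mu_{R^k}\ \text{ for }r=0,\dots,k\},\\
G_k&=\{\om\in F_k:\ \mu^{F_k}_{R^k}\ge\ep_0\,\mu_{2R^k}\}.
\end{align*}
Set $\delta_k=\log_R(\mu_{R^k}/\mu_{R^{k-1}})$. Since
$(\delta_k-h)_+\le\log_R(1+R^{\delta_k-h})$, Jensen's inequality and~\eqref{eq:ratio} give
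$\int_A(\delta_k-h)_+\dd m\le2\ep_0$. Together with~\eqref{eq:log}, this yields
$$
\sum_{k\le n}\int_A(h-\delta_k)_+\dd m\le4\ep_0n+\OO(1).
$$
If $\om\in A\setminus F_k$, the average of $(h-\delta_i)_+$ over some range $k-r<i\le k$ exceeds
$h/2$. Selecting disjoint ranges from right to left, we see that this happens for at most
$\frac2h\sum_{i\le n}(h-\delta_i)_+$ values of $k\le n$. Finally, $m(F_k\setminus G_k)\le4\ep_0$
by~\eqref{eq:ratio}. Since $h\le1$, we obtain
\begin{equation}\label{eq:good}
\sum_{k\le n}m(A\setminus G_k)\le\frac{12\ep_0}{h}\,n+\OO(1).
\end{equation}

\medskip\noindent{\bf Step 3: pairs of nearby points.}
Hopf's ratio ergodic theorem~\cite{Ho} states that, for integrable $f$, the quotient
$\int_0^Tf(\om_t)\dd t/\int_0^T\un_A(\om_t)\dd t$ tends to $m(f)$ almost everywhere as
$T\to\pm\infty$. We apply it, with Egorov's theorem, to a countable dense family in
$C_c(\Omega_d)$. We get a set $\mathcal E\subset A$ with $m(\mathcal E)\ge1-\ep_0$ such that, for
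each $f\in C_c(\Omega_d)$,
\begin{equation}\label{eq:hopf}
\int_If(\om_t)\dd t=m(f)\int_I\un_A(\om_t)\dd t+o\big(\mu_{2T}(\om)\big)\qquad(T\to\infty),
\end{equation}
uniformly for $\om\in\mathcal E$ and for intervals $I\subset[-2T,2T]$.

For $u\in\U$, let $\mathcal N(u)$ be the set of translates of the distributions
$e(\gamma+bt)u(t)$. By Lemma~\ref{lem:U}$(iii)$, the three parameters may be restricted to a fixed
compact set, so that $\mathcal N(u)$ is compact. Its distance to any given point of $\U$ is a Borel
function invariant under the flow. By ergodicity, $\mathcal N(u)$ is almost everywhere equal to a
fixed set $\mathcal N(u_0)$. We choose bounded Borel functions $\sigma,b,\gamma$ of $\om$ such that
the distribution of the state $\om_{-\sigma}$ is $e(\gamma+bt)u_0(t)$.

Let $\om^*=\om_{-\sigma}$ if $d$ is odd. If $d$ is even, multiplication of chains by $e(-\gamma)$
acts on $\Omega_d$, and we let $\om^*=e(-\gamma)\om_{-\sigma}$. We attach to $\om$ the following
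\emph{parameters}:
\begin{itemize}
\item $b$, with weight $J+\frac32$;
\item $\gamma$, with weight $J+\frac12$, only when $d$ is odd;
\item the coordinates $\re z_j$ ($j<J$) and $\im z_j$ ($j<J'$) of $\om^*$, with respective weights
$J-j$ and $J'-j$.
\end{itemize}
There are at most $d+1$ parameters, they are bounded on $A$, and their weights add up to at most
$(d+1)^2$.

Let $\eta\in(0,1)$. Choose a finite partition of $A$, finer than
$\{\mathcal E,A\setminus\mathcal E\}$, on whose atoms $\sigma$ and $\gamma$ vary by less than
$\eta$. Let $\mathcal Q_k$ be its refinement by the grid which has mesh $R^{-kw}$ in each parameter
of weight $w$. These partitions are nested because $R$ is a square.

Let $\Gamma\in\mathcal Q_k$, and suppose that $\om_t,\om_{t'}\in\Gamma$ with $|t|,|t'|\le R^k$. Let
$\sigma,b$ and $\sigma',b'$ be the values attached to these two states. Then
$$
(t'-\sigma'-t+\sigma,\ b'-b)\in\Lambda(u_0),\qquad|b'-b|\le R^{-3k/2}.
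$$
For large $k$, Lemma~\ref{lem:U}$(iii)$ forces this vector to vanish, so that $|t-t'|\le1$. Hence
$\int_\Gamma\mu_{R^k}\dd m=\int_A\mu^\Gamma_{R^k}\dd m\le1$. By Jensen's inequality
and~\eqref{eq:log}, the entropy of $\mathcal Q_k$ satisfies
$$
\sum_{\Gamma\in\mathcal Q_k}m(\Gamma)\log\frac1{m(\Gamma)}\ge\int_A\log\mu_{R^k}\dd m
\ge(h-2\ep_0)k\log R-\OO(1).
$$
Let $U_k$ be the union of the atoms of $\mathcal Q_k$ which contain more than $3^{d+1}$ non-empty
atoms of $\mathcal Q_{k+1}$. From $\mathcal Q_k$ to $\mathcal Q_{k+1}$, the entropy increases by at
most $(\ep_0+(d+1)^2m(U_k))\log R$. Therefore
$$
\sum_{k\le n}m(U_k)\ge\frac{h-3\ep_0}{(d+1)^2}\,n-\OO(1).
$$
In view of~\eqref{eq:ep0} and~\eqref{eq:good}, there is a point
$\om\in U_k\cap G_k\cap\mathcal E$ for infinitely many $k$. Its atom in $\mathcal Q_k$ contains a
point $\om'$ whose cell in the next grid is neither equal nor adjacent to that of $\om$. Then
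$\om'\in\mathcal E$ and, with $T=R^k$,
\begin{equation}\label{eq:pair}
\begin{gathered}
\text{each parameter of weight $w$ differs at $\om$ and $\om'$ by at most $T^{-w}$,}\\
\text{and one of them differs by at least $(RT)^{-w}$.}
\end{gathered}
\end{equation}
From now on, we consider a sequence of such triples $(\om,\om',T)$ with $\eta\to0$ and
$T\to\infty$. We omit the index and pass to subsequences freely.

\medskip\noindent{\bf Step 4: the displacement.}
Let $\sigma,b,\gamma$ and $\sigma',b',\gamma'$ be the values attached to $\om$ and $\om'$. Set
$\hat\om=\om_{-\sigma}$ and $b_*=b'-b$. If $d$ is odd, set $\hat\om'=\om'_{-\sigma'}$ and
$\gamma_*=\gamma'-\gamma$. If $d$ is even, set $\hat\om'=e(\gamma-\gamma')\om'_{-\sigma'}$ and
$\gamma_*=0$. The distributions of $\hat\om$ and $\hat\om'$ are then of the form $u$ and
$e(\gamma_*+b_*t)u$.

Let $(Z_j)$ be the chain with state $\hat\om$ for which the remaining numbers $\re z_j,\im z_j$
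vanish, and let $(Y_j)$ be its limit~\eqref{eq:lim}. By~\eqref{eq:pair}, we may assume that
$$
2\pi T^{J+1/2}(\gamma_*+b_*Ts)\longrightarrow p(s),
$$
where $p$ is affine. Define
$$
W_0(t)=\big(e(\gamma_*+b_*t)-1\big)Z_0(t)-2i\pi b_*\int_0^te(\gamma_*+b_*v)Z_0(v)\dd v,
\qquad W_{j+1}(t)=\int_0^tW_j .
$$
Then $(Z_0+W_0)'=e(\gamma_*+b_*t)u$, and $W_j=\OO(T^{-J-1/2})$ on $[-1,1]$. Moreover, locally
uniformly,
\begin{equation}\label{eq:W}
T^{J-j}W_j(Ts)\longrightarrow ip(s)Y_j(s)-i(j+1)p'Y_{j+1}(s).
\end{equation}
This is immediate for $j=0$, and the other cases follow by integration.

It follows that $\hat\om'$ is the state of a chain $(Z_j+W_j+P_j)$, where
$$
P_j(t)=\sum_{l\le j}c_l\frac{t^{j-l}}{(j-l)!}.
$$
The numbers $\re c_l$ ($l\le J$) and $\im c_l$ ($l\le J'$) are the differences between the
coordinates of $\hat\om'$ and those of $\hat\om$, up to $\OO(T^{-J-1/2})$. Thus
$\re c_l=\OO(T^{l-J})$ and $\im c_l=\OO(T^{l-J'})$. With $P_{-1}=0$, we may assume that
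$\re P_J(Ts)+i\im P_{J'}(Ts)$ tends to a polynomial $P(s)$. The lower bound in~\eqref{eq:pair}
shows that $p\ne0$ or that $P$ is not constant. Assertion~$(ii)$ is proved.

Define $\Delta$ by~\eqref{eq:Delta}. By~\eqref{eq:W}, the coordinates of $\hat\om'_t$ and of
$\tau_{\Delta(t/T)}\hat\om_t$ differ by $o(1)$, uniformly for $|t|\le3T$. The distance between
their distributions also tends to $0$, because $\gamma_*$ and $b_*T$ do. Finally, $\sigma'-\sigma$
and $\gamma'-\gamma$ tend to $0$. Hence, for each $f\in C_c(\Omega_d)$, there is a compact set
$\mathcal K$ such that
\begin{equation}\label{eq:disp}
f(\om'_t)=f\big(\tau_{\Delta(t/T)}\om_t\big)+o(1)\un_{\mathcal K}(\om_t)
\qquad\text{uniformly for }|t|\le2T.
\end{equation}

\medskip\noindent{\bf Step 5: conclusion.}
Consider the measures $\un_A(\om_t)\dd t$ and $\un_A(\om'_t)\dd t$ on $[-2T,2T]$. Divide both by
$\mu_{2T}(\om)$, and carry them to $[-2,2]$ by $s=t/T$. The first has mass $1$, and the second has
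bounded mass by~\eqref{eq:hopf} and~\eqref{eq:disp}. Let $\nu$ and $\nu'$ be weak limits, and let
$E$ be the support of $\nu$. Each point of $E$ is a limit of numbers $t/T$ with $\om_t\in A$, which
proves~$(i)$.

We now apply~\eqref{eq:hopf} to both sides of~\eqref{eq:disp}, on intervals where $\Delta(t/T)$ is
almost constant. In the limit, for every $f\in C_c(\Omega_d)$,
$$
m(f)\dd\nu'(s)=m(f\circ\tau_{\Delta(s)})\dd\nu(s).
$$
Hence, for $\nu$-almost every $s$, the image of $m$ by $\tau_{\Delta(s)}$ is a multiple of $m$. The
factor is $1$, since otherwise the measure of $\tau_{n\Delta(s)}A$ would grow exponentially as
$n\to+\infty$ or $n\to-\infty$, against~\eqref{eq:growth}. As $H$ is closed and $\Delta$ is
continuous, $(iii)$ follows.

It remains to show that $\dim_HE>0$. Let $\rho$ be the image by $s=t/T$ of the measure
$\un_{F_k}(\om_t)\dd t/\mu_{2T}(\om)$ on $[-T,T]$. Its mass is at least $\ep_0$, because
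$\om\in G_k$. Let $I$ be an interval of length $R^{-r}$, $0\le r\le k$, which contains a point
$t/T\in[-1,1]$ with $\om_t\in F_k$. Then
$$
\rho(I)\le\frac{\mu_{R^{k-r}}(\om_t)}{\mu_{2T}(\om)}
\le R^{-hr/2}\,\frac{\mu_T(\om_t)}{\mu_{2T}(\om)}\le|I|^{h/2}.
$$
A weak limit of the measures $\rho$ is non-zero and at most $\nu$. By the mass distribution
principle, $\dim_HE\ge h/2$. The lemma is proved.

\section{Proof of Theorem~\ref{theo:4}}\label{sec:4}

We construct a measure to which Proposition~\ref{prop:rig} applies. By the definition of $h=h_d$,
there exist $T_1$, a sequence $K\to\infty$ and states $\om$ such that the function
$$
M(T)=\big|\{t\in[0,K]:\om_t\in A_T\}\big|
$$
satisfies $M(T_1)\ge K^{h-\ep_0/2}$. Let $L\in\{1,2,4,\dots\}$ maximize $M(L)L^{-(1-h+\ep_0)}$.
Then
$$
K\ge M(L)\gg K^{h-\ep_0/2}L^{1-h+\ep_0}.
$$
Thus $L\le K$ for large $K$, and $M(L)/L\gg K^{\ep_0/2}\to\infty$.

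Let $m_K$ be the image of the measure $\dd t/M(L)$ on $[0,K]$ by $t\mapsto D_L(\om_t)$.
By~\eqref{eq:win} and the choice of $L$, we have $m_K(A_{C_0})\ge1$ and
$m_K(A_T)\ll T^{1-h+\ep_0}$ for all $T\ge1$. The flow at time $s$ changes $m_K$ by at most
$2|s|L/M(L)$ in total variation. So a vague limit of the measures $m_K$ satisfies the hypotheses of
Proposition~\ref{prop:rig}, and $d=1$. With~\eqref{eq:h1}, we obtain
\begin{equation}\label{eq:values}
h_2=0\qquad\text{and}\qquad h_1=\tfrac12 .
\end{equation}
Theorem~\ref{theo:4} follows from $h_2=0$, applied to a chain with
$Z_0(t)=S_{\lfloor t\rfloor}(\al,\beta)-z$ for $t\ge0$.

\section{Proof of Theorem~\ref{theo:3}}\label{sec:3}

\subsection{Structure of the proof}

We may assume that $\ep\le\ep_0$, and it is enough to prove the theorem with $2\ep$ in place of
$\ep$. We need two lemmas, which are proved in Section~\ref{ssec:lemmas}. In the first one, $g(n)$
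will be the signed distance from the target to the $n$-th arc.

\begin{lem}\label{lem:cross}
For every $C_1$, there exist $C_2$ and $\Phi_0$ with the following property. Let $\al\in\B(c,L)$
and let $q\ge L$ be an integer. Let $g$ be a real function and $\xi$ a complex function on
$\{1,\dots,q\}$, with $1\le|\xi|\le2$. Assume that for all $n,n'$, with $\ell=L+|n'-n|$,
\begin{equation}\label{eq:hyp}
\big|g(n')-g(n)-\re\big(\xi(n)(S_{n'}(\al)-S_n(\al))\big)\big|\le\frac{C_1\ell}{\sqrt q},
\qquad|\xi(n')-\xi(n)|\le C_1\sqrt{\frac\ell q}.
\end{equation}
Set
$$
M(r)=\#\{n:|g(n)|\le r\},\qquad\Phi(r)=\frac{M(r)}q\Big(\frac{\sqrt q}{r}\Big)^{1+\ep}.
$$
If $\Phi(r_0)\ge\Phi_0$ for some $r_0>0$, then $\Phi(r)\ge\frac14$ whenever
$C_2\sqrt L\le r\le r_0$.

When $L=1$, the number $C_2>0$ may be prescribed, and $\Phi_0$ then depends on it.
\end{lem}

We treat both parts of the theorem together. In part $(i)$, we set $z=0$. In part $(ii)$, we set
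$L=1$, $K=N$ and $C_2=\eta/2$. In both cases $r_1=C_2\sqrt L$.

Let $p_0/q_0$ and $p_1/q_1$ be the consecutive convergents of $\al$ with $q_0\le6N<q_1$. Since
$\|2q_0\al\|\le2/q_1$, we have $q_1\ll N$. One of $q_0,q_1$ is odd. Adding the corresponding vector
$(p_i,q_i)$ to the other one between one and four times, we obtain an irreducible fraction $p/q$
with
$$
q\equiv2\bmod4,\qquad6N<q\ll N,\qquad|\al-p/q|\le25/q^2 .
$$
Let $a$ be a large integer, to be chosen independently of $K$, $L$ and $\al$. Until it is chosen,
the implicit constants do not depend on it. Take $p',q'$ with $p'q-pq'=1$ and $aq\le q'<(a+1)q$,
and set $P=p+4p'$ and $Q=q+4q'$. Then $P$ is odd and $Pq-pQ=4$, so that $P/Q$ is irreducible. We
have
$$
Q\equiv2\bmod4,\qquad\delta:=\frac PQ-\frac pq=\frac4{qQ},\qquad
\frac1{a+2}\le\delta q^2\le\frac1a .
$$
We take $K$ so large that $\max(1,|z|,r_1)\le\sqrt{q/a}$.

\begin{lem}\label{lem:gauss}
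$(i)$ For all $k\ge0$, we have $S_k(p/q)=\OO(\sqrt q)$ and $S_k(P/Q)=\OO(\sqrt Q)$. These sequences
have periods $q$ and $Q$ respectively.

$(ii)$ For $0\le k\le3\sqrt a\,q$, we have
$S_{Q+k}(P/Q)=e(\delta k^2)S_k(p/q)+\OO(\sqrt{q/a})$.

$(iii)$ The number $v=Q^{-2}S_Q'(P/Q)$ satisfies $|v|\asymp\sqrt Q$.
\end{lem}

For $0\le j\le2\sqrt a$, the numbers $\zeta_j=e(\delta q^2j^2)|v|/v$ go around the unit circle by
steps of size $\OO(a^{-1/2})$. Hence, for each $n\in\{1,\dots,q\}$, there is $j$ such that
\begin{equation}\label{eq:dir}
\im\big(\zeta_jS_n(p/q)\big)=\OO(\sqrt{q/a}).
\end{equation}
We fix a value of $j$ for which this holds for at least $q/(3\sqrt a)$ values of $n$. Let
$n_0=Q+jq$ and
$$
f_n(y)=\frac{|v|}v\Big(S_{n_0+n}\Big(\frac PQ+\frac y{Q^2}\Big)-z\Big)
\qquad(1\le n\le q,\ |y|\le1).
$$
Note that $Q\le n_0+n\le2Q$. Lemma~\ref{lem:gauss} and Abel summation give
$$
f_n(0)=\zeta_jS_n(p/q)+\OO(\sqrt{q/a}),\qquad f_n'(0)=|v|+\OO(\sqrt q),\qquad
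f_n''(y)=\OO(\sqrt Q).
$$
For large $a$, we thus have $\big|f_n'-|v|\big|\le|v|/4$ on a fixed neighbourhood of $0$. In this
neighbourhood, $\re f_n$ has a unique zero $y_n$, and $y_n=\OO(a^{-1/2})$. We set
$$
g(n)=\im f_n(y_n),\qquad v_n=f_n'(y_n).
$$
Then $g(n)=\im f_n(0)+\OO(\sqrt{q/a})$. By~\eqref{eq:dir}, there is a constant $C_3\ge1$ such that
\begin{equation}\label{eq:start}
\Phi(r_0)\gg a^{\ep/2},\qquad\text{where }r_0=C_3\sqrt{q/a}.
\end{equation}

We next check~\eqref{eq:hyp}. For $n<n'$, we have
$f_{n'}(y)-f_n(y)=\sum_{n<k\le n'}e(\al k^2)\psi(k,y)$, where
$$
\psi(k,y)=\frac{|v|}v\,e\Big(\Big(\frac pq-\al\Big)k^2+\delta(jq+k)^2+\frac{y(n_0+k)^2}{Q^2}\Big).
$$
For $0\le k\le q$ and $|y|\le1$, the derivative $\partial_y\psi$ is bounded, while
$\partial_k\psi$ and $\partial_k\partial_y\psi$ are $\OO(1/q)$. By~\eqref{eq:HL} and Abel
summation, for all $n,n'$ and with $\ell=L+|n'-n|\le2q$,
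\begin{equation}\label{eq:incr}
f_{n'}(y)-f_n(y)=\psi(n,y)\big(S_{n'}(\al)-S_n(\al)\big)+\OO(\ell/\sqrt q),
\qquad f'_{n'}(y)-f'_n(y)=\OO(\sqrt\ell).
\end{equation}
It follows that $y_{n'}-y_n=\OO(\sqrt{\ell/Q})$ and $v_{n'}-v_n=\OO(\sqrt\ell)$. By Taylor's
formula,
$$
i\big(g(n')-g(n)\big)=v_n(y_{n'}-y_n)+\psi(n,y_n)\big(S_{n'}(\al)-S_n(\al)\big)
+\OO(\ell/\sqrt q).
$$
We multiply by $\overline{v_n}$ and take imaginary parts. This proves~\eqref{eq:hyp} with
$$
\xi(n)=-i\,\psi(n,y_n)\,\overline{v_n}/\re v_n
$$
and a constant $C_1$ which depends only on $c$.

Hence $C_2$ and $\Phi_0$ do not depend on $a$. By~\eqref{eq:start}, we can now fix $a$ such that
$\Phi(r_0)\ge\Phi_0$. From here on, the constants may depend on $a$, $\ep$ and $C_2$. By
Lemma~\ref{lem:cross}, there are $\gg qK^{-(1+\ep)/2}$ indices $n$ with $|g(n)|\le r_1$. For each
of them, we have $|f_n|<2r_1$ on the interval
$$
I_n=\Big\{y:\ |y-y_n|\le\frac{r_1}{2|v|}\Big\},
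$$
whose length is $\gg K^{-1/2}$. If a point $y$ lies in two of these intervals $I_n$ and $I_{n'}$,
then~\eqref{eq:incr} gives
$$
|S_{n'}(\al)-S_n(\al)|\ll\sqrt L+|n'-n|/\sqrt q .
$$
By~\eqref{eq:values}, Lemma~\ref{lem:exp}$(iii)$ applies to
$X(t)=L^{-1/2}S_{\lfloor Lt\rfloor}(\al)$. It shows that $y$ lies in $\OO(LK^\ep)$ of the
intervals. The measure of their union is therefore
$$
\gg\frac{qK^{-(1+\ep)/2}K^{-1/2}}{LK^\ep}\gg K^{-3\ep/2}.
$$
The corresponding numbers $x=P/Q+y/Q^2$ satisfy $|x-\al|\le27/q^2<N^{-2}$. For each of them,
$|S_n(x)-z|<2r_1$ for some $n\in[Q,2Q]$. Since $N\le Q\ll N$, they form a set of measure at least
$N^{-2}K^{-2\ep}$ when $K$ is large. This proves Theorem~\ref{theo:3}.

\subsection{Proofs of the lemmas}\label{ssec:lemmas}

\subsubsection{Proof of Lemma~\ref{lem:cross}}

\

Call $r$ a \emph{record} if $\Phi(r)\ge1$ and $\Phi(r)\ge\Phi(2^jr)$ for every integer $j\ge0$. We
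claim that there exist $C_2$ and $\theta\in(0,1)$ such that every record $r$ with
$C_2\sqrt L\le r\le\theta\sqrt q$ satisfies
\begin{equation}\label{eq:half}
M(r/2)\ge2^{-1-\ep}M(r),
\end{equation}
and that $C_2$ may be prescribed when $L=1$. Inequality~\eqref{eq:half} means that $r/2$ is again
a record.

The claim implies the lemma with $\Phi_0=\theta^{-2}$. Indeed, the point $r$ where $\Phi$ is
largest on $\{2^jr_0:j\ge0\}$ is a record, and $r\le\theta\sqrt q$ because $M\le q$. By repeated
halving, there is a record in $(r'/2,r']$ for each $r'\in[C_2\sqrt L,r_0]$, whence
$\Phi(r')\ge\frac14$.

If the claim fails, there is a sequence of data and of records $r$ violating~\eqref{eq:half}, with
$r/\sqrt q\to0$, of one of the following two kinds.
\begin{itemize}
\item[(a)] We have $r/\sqrt L\to\infty$. We then set $L'=r^2/R^2$, where $R$ is a large constant.
\item[(b)] We have $L=1$, and $r$ has a finite positive limit. We then set $L'=1$.
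\end{itemize}
In both cases, $L'\ge L$ eventually, $L'\asymp r^2$ and $L'/q\to0$. Extend $S_n(\al)$ to all
$n\in\Z$ by $S_n(\al)-S_{n-1}(\al)=e(\al n^2)$. For $t\in[1,q+1)$ and $n=\lfloor t\rfloor$, let
$\om(t)\in\Omega_1$ be the state of a chain with
$$
Z_0(s)=\frac1{\sqrt{L'}}\Big(g(n)+\xi(n)\big(S_{\lfloor t+L's\rfloor}(\al)-S_n(\al)\big)\Big).
$$
Its coordinate differs from $g(n)/\sqrt{L'}$ by at most $2B$. By~\eqref{eq:hyp}, for each fixed
$s$, the distance between $\om(t+L's)$ and $\om(t)_s$ tends to $0$ uniformly in $t$, as long as
both are defined.

Consider the image of $\dd t/M(r)$ by $t\mapsto\om(t)$. It gives mass at least $1$ to a fixed
compact set. Since $r$ is a record, it gives mass $\OO(T^{(1+\ep)/2})$ to $A_T$, and
$M(r)/L'\gg(\sqrt q/r)^{1-\ep}\to\infty$. The last estimate makes the ends of the interval
$[1,q+1)$ negligible. A vague limit $m$ is therefore non-zero and invariant under the flow.
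By~\eqref{eq:values} and Proposition~\ref{prop:rig}, it is invariant under translations of the
coordinate.

In case (a), the projection of $m$ to $\R$ is a positive multiple of Lebesgue measure, so that
$$
\liminf\frac{M(r/2)}{M(r)}\ge\frac{R/2-2B}{R+2B}.
$$
This exceeds $2^{-1-\ep}$ if $R$ is large enough, a contradiction.

In case (b), the distribution of $\om(t)$ is a measure on the coset $\Z-t$ whose masses have
modulus in $[1,2]$. The elements of $\U$ of this form make up a closed set, on which the coset is a
continuous function. Multiply $m$ by a non-zero continuous function $\chi\ge0$ of $t\bmod1$,
supported in $[\frac14,\frac34]$. The product is still invariant under translations of the
coordinate. On the support of $\chi$, the coordinate of $\om(t)$ is exactly $g(n)$. Hence
$M(r)^{-1}\sum_n\delta_{g(n)}$ tends vaguely to a positive multiple of Lebesgue measure. So
$M(r/2)/M(r)\to\frac12$, which is again a contradiction.

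\subsubsection{Proof of Lemma~\ref{lem:gauss}}

\

$(i)$ The sequence $b(k)=e(k^2p/q)$ is even, and $b(k+q/2)=-b(k)$ because $q\equiv2\bmod4$. Hence
$S_q(p/q)=0$, which gives the periodicity. The bound for $k\le q$ follows from
Proposition~\ref{prop:HL} by continuity. The same argument applies to $P/Q$.

$(ii)$ Since $b(q/2-k)=-b(k)$, we have $S_{q/2}(p/q)=-1$. So $\Sigma(k)=S_k(p/q)+\frac12$ satisfies
$\Sigma(k+q/2)=-\Sigma(k)$, and its partial sums are $\OO(q^{3/2})$. With $w(k)=e(\delta k^2)$, we
have
$$
S_{Q+k}(P/Q)=\sum_{l=1}^kb(l)w(l)
=\Sigma(k)w(k)-\frac12-\sum_{l=0}^{k-1}\Sigma(l)\big(w(l+1)-w(l)\big).
$$
As $\delta k^2\le9$, the supremum and the total variation of $w(l+1)-w(l)$ for $0\le l<k$ are
$\OO(\delta k)$. By a second Abel summation, the last sum is
$\OO(q^{3/2}\delta k)=\OO(\sqrt{q/a})$.

$(iii)$ The upper bound follows from $(i)$. For the lower bound, write
$e(k^2P/Q)=\sum_{l\bmod Q}c_l\,e(lk/Q)$. We have $c_{-l}=c_l$ and $\sum_lc_l=1$. Squaring the
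complete Gauss sum gives $|c_l|^2=(1-(-1)^l)/Q$. For $l\not\equiv0\bmod Q$,
$$
\sum_{k=1}^Qk^2\cos\frac{2\pi lk}Q=\frac{Q^2}2+\frac Q{2\sin^2(\pi l/Q)},
$$
and therefore
$$
v=i\pi+\frac{i\pi}Q\sum_{\substack{l\bmod Q\\ l\text{ odd}}}\frac{c_l}{\sin^2(\pi l/Q)}.
$$
The sum of $\sin^{-2}(\pi l/Q)$ over the odd residues is $Q^2/4$, and the terms $l=\pm1$ contribute
at least $2Q^2/\pi^2$ to it. Hence
$$
|v-i\pi|\ge\pi\Big(\frac4{\pi^2}-\frac14\Big)\sqrt{2Q}.
$$
This proves the lower bound, since $Q\ge a$ is large.

\section{Proof of Theorems~\ref{theo:1} and~\ref{theo:2}}\label{sec:12}

Let $E_M\subset(0,1)$ be the compact set of irrational numbers whose partial quotients are at most
$M$. Jarn\'\i k~\cite{Ja} proved that $\dim_HE_M\to1$ as $M\to\infty$. By Frostman's lemma, for
each $s\in(0,1)$ there exist $M$ and a probability measure $\nu$ on $E_M$ such that
$\nu(J)\ll|J|^s$ for every interval $J$.

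\subsection{Proof of Theorem~\ref{theo:1}}

\

Let $0<t<s<1$, and choose $\ep>0$ with $t(1+\ep)<s$. For $z\in\C$ and $\eta>0$, consider the open
set $U=\{x:\inf_n|S_n(x)-z|<\eta\}$. We claim that, for every dyadic interval $I$, there is a
probability measure $\mu_I$ with compact support in $U\cap I$, whose density is a dyadic step
function, and such that
\begin{equation}\label{eq:frost}
\mu_I(J)\ll(|J|/|I|)^t\qquad\text{for every interval }J.
\end{equation}
The constant does not depend on $I$, $z$ or $\eta$.

Let $\nu_I$ be the image of $\nu$ by the increasing affine map from $[0,1]$ onto $I$. This map has
rational coefficients, so that the support of $\nu_I$ lies in some $\B(c,1)$. Cut $I$ into dyadic
intervals $\Gamma$ of a very small length $\ell$. Suppose that $\Gamma$ meets the support. By
Theorem~\ref{theo:3}$(ii)$, there is a finite union of closed dyadic intervals, of measure at least
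$\ell^{1+\ep}$, contained in $U\cap I$ and in the $\ell$-neighbourhood of $\Gamma$. We define
$\mu_I$ by spreading the mass $\nu_I(\Gamma)$ uniformly on this set, for each $\Gamma$. If
$|J|\ge\ell$, then $\mu_I(J)\ll\min(1,(|J|/|I|)^s)$. If $|J|<\ell$, then
$$
\mu_I(J)\ll(\ell/|I|)^s\min(1,|J|\ell^{-1-\ep})\le|I|^{-s}\ell^{\,s-t(1+\ep)}|J|^t .
$$
This proves~\eqref{eq:frost} when $\ell$ is small enough.

Let $U_1,U_2,\dots$ be the sets $U$ with $z\in\mathbb Q(i)$ and $\eta$ rational, so that
$\mathcal D=\bigcap_kU_k$. Let $\mu_0$ be the normalized Lebesgue measure on any dyadic interval.
Suppose that $\mu_k$ has been defined and has a dyadic step density. Choose a dyadic length
$\ell_k$, smaller than the previous ones, such that this density is constant on the dyadic
intervals $I$ of length $\ell_k$ and is at most $\ell_k^{t-1}$. Set
$\mu_{k+1}=\sum_I\mu_k(I)\mu_I$, where $\mu_I$ is associated with $U_{k+1}$.

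By~\eqref{eq:frost}, we have $\mu_{k+1}(J)\ll|J|^t$ for $|J|\le\ell_k$, uniformly in $k$. The later
steps do not change the mass of the dyadic intervals of length $\ell_{k+1}$. Hence the weak limit
$\mu$ of the measures $\mu_k$ satisfies $\mu(J)\ll|J|^t$ whenever $\ell_{k+1}\le|J|\le\ell_k$ for
some $k$, that is, for all short intervals $J$. The supports are nested, so that the support of
$\mu$ lies in $\mathcal D$ and in the initial interval. The theorem follows from the mass
distribution principle, on letting $t\to1$.

\subsection{Proof of Theorem~\ref{theo:2}}

\

It is enough to treat a fixed $\kappa$ and $x\in(0,1)$. Choose $s<1$ and $\ep>0$ such that
$(4\kappa+1)(2-2s+\ep)\le1$.

Let $I$ be a cylinder of generation $k$ of the regular continued fraction, with convergents
$p_j/q_j$ for $j\le k$. It is the image of $(0,1)$ by $y\mapsto(p_k+yp_{k-1})/(q_k+yq_{k-1})$, a map
whose derivative has size $\asymp q_k^{-2}$. Let $\al$ lie in the image of $E_M$. For $n\ge1$, let
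$j\ge k$ be the least index such that $q_{j+1}(\al)>2n$. Then
$$
\|2n\al\|\ge\|q_j\al\|\ge\frac1{(M+2)q_j}\ge\frac1{(2M+4)(n+q_k)}.
$$
So $\al\in\B(c,q_k)$ with $c=1/(2M+4)$, a constant independent of $I$.

Take $k=i^2$ with $i$ large, $K=i^{4\kappa+1}$ and $N=Kq_k$. The image of $E_M$ contains
$\gg K^{2s}$ points $\al$ whose $N^{-2}$-neighbourhoods are disjoint and contained in $I$. We apply
Theorem~\ref{theo:3}$(i)$ with $L=q_k$ to each of them. We obtain a subset of $I$, of relative
measure $\gg K^{2s-2-\ep}\ge1/i$, on which
\begin{equation}\label{eq:event}
\min_{N\le n\le CN}|S_n(x)|\ll\sqrt{q_k}.
\end{equation}
By~\eqref{eq:HL} and Abel summation, $S_n'=\OO(N^{5/2})$ within distance $2N^{-2}$ of these points
$\al$, for $n\le CN$. The cylinders of generation $(i+1)^2$ contained in $I$ have length at most
$4^{-i}q_k^{-2}\le N^{-2}K^{-1}$. Hence~\eqref{eq:event} remains true, with a larger constant, on
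each of them which meets our subset.

Letting $I$ vary, we obtain a union $G_i$ of cylinders of generation $(i+1)^2$ on
which~\eqref{eq:event} holds, and whose relative measure in every cylinder of generation $i^2$ is
at least $c'/i$, for a constant $c'>0$. Since $\prod_{i\ge i_0}(1-c'/i)=0$ for all large $i_0$,
almost every $x$ belongs to infinitely many $G_i$. Moreover, $\log q_k=\OO(k)$ for almost every $x$,
by a theorem of Khintchine~\cite{Kh}. For such an $x\in G_i$, the integer $n$ given
by~\eqref{eq:event} satisfies $\log n\ll i^2$, and
$$
\frac{(\log n)^\kappa}{\sqrt n}\,|S_n(x)|\ll i^{2\kappa}K^{-1/2}=i^{-1/2}.
$$
This completes the proof.

\def\refname{Bibliography}
\end{document}
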